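\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bk}{\mathbf k}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf The optimal number of periodic solutions\\ of a Kepler problem with time-dependent perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the $T$-periodic solutions, collisions allowed, of a Kepler problem in $\R^N$ perturbed by a $T$-periodic potential with $C^1$ gradient. For every large $n$, at least four solutions make $n$ revolutions per period if $N=2$, and at least three do so if $N\ge3$. If the perturbation is small, this holds for all $n\ge1$. These numbers are optimal: there are arbitrarily small $C^\infty$ potentials which attain them for all $n$ at once and have no other $T$-periodic solution. In these examples every $T$-periodic solution has a collision.
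\end{abstract}

\noindent{\footnotesize\textbf{AMS-Subject Classification}. 37J46, 70F05, 70F16.}

\section{Introduction}

A particle attracted by a Newtonian center and subject to a periodic conservative force obeys the equation
\begin{equation}\label{eq}
\ddot u=-\frac{u}{|u|^3}+\nabla_uU(t,u),\qquad u\in\R^N .
\end{equation}
We take $N\ge2$ and, after a scaling, we assume that the period of $U$ in $t$ is $T=2\pi$. For $U=0$ the $T$-periodic motions, rectilinear ones included, fill a sequence of compact manifolds. The $n$-th manifold consists of the motions of minimal period $T/n$. We determine how many solutions must survive from each of them. The answer is four in the plane and three in every higher dimension. It is valid for all large $n$ with no smallness assumption on $U$, and for all $n\ge1$ when $U$ is small.

Boscaggin, Ortega and Zhao \cite{BOZ} introduced the notion of generalized solution that we use, which allows the particle to bounce at the center. For $N=2,3$ and a smooth potential $\varepsilon U(t,u,\varepsilon)$, they found any prescribed number $l$ of generalized $T$-periodic solutions when $\varepsilon<\varepsilon_*(l)$. Their proof combines regularization with a theorem of Weinstein \cite{Wei}. Ortega and Zhao \cite{OZ} observed that $U$ need only be defined near the origin. Without smallness, variational methods give one solution for subquadratic planar potentials \cite{BDP}, and infinitely many for $U=p(t)\cdot u$ and $N=2,3$ \cite{BOV}. For $N=1$ see \cite{Or}. The most general result known to us is due to Zhao \cite{Zh}: in every dimension, if $U$ is $C^\infty$ near the origin, infinitely many generalized periodic solutions accumulate at the center. His proof uses Rabinowitz Floer homology to show that some closed orbits persist near each manifold with $n$ large. These works do not determine the optimal multiplicity.

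For the lower bound we use Moser's regularization \cite{Mos}, written with the orthonormal frame of Ligon and Schaaf \cite{LS,CB}, and a reduction in the spirit of \cite{Wei}. As pointed out in \cite{Zh}, a rescaling does not in general make the perturbation small enough for Weinstein's theorem when $n\to\infty$. We get around this by correcting the mean motion with a multiple of the potential. In the corrected variable the return map is $C^1$-close to the unperturbed one, uniformly in $n$. The solutions then become the critical points of a function on the Stiefel manifold $\Lambda$ of orthonormal pairs in $\R^{N+1}$.

Optimality is the harder part. A potential depends on $N+1$ variables, whereas $\Lambda$ has dimension $2N-1$. Moreover a single potential has to act correctly on infinitely many manifolds, whose orbits overlap in space. We use fast waves, whose second order effect depends on the velocity. This effect is the ponderomotive Hamiltonian of plasma physics \cite{CK}; related ways of generating general Hamiltonian dynamics from mechanical ones appear in \cite{BT,KPS}. We show that the critical set of any analytic function on $\Lambda$ with finitely many critical points can be reproduced on all the manifolds at once. The critical points can also be moved to prescribed positions. This produces, in every dimension, smooth small potentials with no classical $T$-periodic solution at all.

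Section \ref{s2} contains the abstract reduction and Section \ref{s3} the precise statements. The lower bound is proved in Section \ref{s4} and its optimality in Section \ref{s5}. Section \ref{s6} collects some consequences and an open question. The letters $C,c$ denote positive constants which may change from line to line.

\section{Reduction near a periodic manifold}\label{s2}

We embed
\[
\Lambda=\{(A,B)\in\R^{N+1}\times\R^{N+1}:\ |A|=|B|=1,\ A\cdot B=0\}
\]
in $\mathbb C^{N+1}$ by $Z=A-iB$, and write $\langle\cdot,\cdot\rangle$ for the real inner product. The manifold $\Lambda$ is compact and connected. The form $\alpha=B\cdot dA=\frac12\langle iZ,dZ\rangle$ is a contact form on it, with Reeb flow $Z\mapsto e^{is}Z$. The orbits of this flow will be called \emph{circles}.

Let $\T=\R/2\pi\mathbb Z$. On $\M=\T\times(0,\infty)\times\Lambda$, with coordinates $(\theta,\nu,Z)$, we put
\[
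I=\nu^{-1/3},\qquad \Theta_0=I\alpha+\frac{d\theta}{2I^2}.
\]
The kernel of $d\Theta_0$ is given by $d\nu/d\theta=0$, $dZ/d\theta=i\nu Z$. For an integer $n\ge1$, the level $\nu=n$ is filled by the closed orbits $\Gamma^n_Z:\theta\mapsto(\theta,n,e^{in\theta}Z)$.

Consider a form $\Theta=\Theta_0+\vartheta$ on $\M_n=\{|\nu-n|\le2/3\}$, with $\vartheta$ and $d\vartheta$ of class $C^1$. Suppose that the kernel of $d\Theta$ contains a $C^1$ vector field whose $\theta$-component is $1$. Its orbits are the \emph{characteristics}. Closed characteristics are always understood to wind once around $\T$. We call $\Theta$ \emph{$\eta$-admissible} if the following two conditions hold.
\begin{itemize}
\item[(a)] The characteristics starting at $\theta=0$ with $|\nu-n|\le3/5$ reach $\theta=2\pi$, and $\nu$ varies by at most $\eta$ along them. The resulting return map $P$ is $\eta$-close in $C^1$ to $(\nu,Z)\mapsto(\nu,e^{2\pi i\nu}Z)$.
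\item[(b)] On $\{\theta=0\}$, in the coordinates $(J,Z)$ with $J=n^{1/3}I$, we have $|d\vartheta|\le\eta\, n^{-1/3}$.
\end{itemize}

\begin{proposition}\label{red}
There is $\eta_0>0$, depending only on $N$, with the following property. If $\Theta$ is $\eta_0$-admissible, there is $F\in C^1(\Lambda)$ such that $(\nu,Z)\mapsto Z$ is a bijection from the fixed points of $P$ onto the critical points of $F$. The corresponding closed characteristics lie in $\{|\nu-n|<1/4\}$.
\end{proposition}

\begin{proof}
Let $\Theta$ be $\eta$-admissible with $\eta$ small. At a fixed point $e^{2\pi i\nu}=1+O(\eta)$, so $\nu=n+O(\eta)$. This gives the last claim.

Write $P(\nu,Z)=(\nu^*,Z^*)$. The function $\langle iZ,Z^*\rangle$ is $O(\eta)$-close in $C^1$ to $2\sin2\pi\nu$. Its zeros in $|\nu-n|\le1/8$ therefore form a graph $\nu=\nu(Z)$, with $\nu(Z)-n=O(\eta)$ in $C^1$, and this graph contains all the fixed points. In the coordinates of (b), let $(J,Z)$ be the point of the graph over $Z$ and let $(J^*,Z^*)$ be its image. As functions of $Z$, both are $O(\eta)$-close in $C^1$ to $(1,Z)$. We join them in $\{\theta=0\}$ by
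\[
\gamma_Z(s)=\big((1-s)J+sJ^*,\ \Pi((1-s)Z+sZ^*)\big),\qquad0\le s\le1,
\]
where $\Pi$ is the nearest point projection onto $\Lambda$. Let $\Gamma_Z$ be the loop which follows the characteristic from $(J,Z)$ to $(J^*,Z^*)$ and returns along $\gamma_Z$. Define $F(Z)=\int_{\Gamma_Z}\Theta$. Since $d\Theta$ vanishes on surfaces made of characteristics, Stokes' theorem shows that $F$ is $C^1$ and
\begin{equation}\label{dF}
dF(Z)\zeta=\int_0^1d\Theta(\partial_s\gamma_Z,\partial_Z\gamma_Z\,\zeta)\,ds .
\end{equation}
Let $w$ be the orthogonal projection of $Z^*-Z$ on $T_Z\Lambda$. Then $Z^*-Z=w+O(|w|^2)$, and $\alpha(w)=0$ by the choice of the graph. From \eqref{dF} and (b),
\[
n^{1/3}dF(Z)=(J^*-J)\,\alpha+d\alpha(w,\cdot)+O\big(\eta(|J^*-J|+|w|)\big).
\]
As $\alpha$ is a contact form, $(x,w)\mapsto x\alpha+d\alpha(w,\cdot)$ is an isomorphism from $\R\times\ker\alpha$ onto $T^*_Z\Lambda$. For small $\eta$, it follows that $dF(Z)=0$ exactly when $J^*=J$ and $Z^*=Z$.
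\end{proof}

The function $F$ does not change if an exact form is added to $\Theta$. For smooth forms it is smooth, and it depends continuously on $\Theta$ in the $C^\infty$ topologies.

\begin{proposition}\label{first}
Given $k\ge1$ there is $C=C(N,k)$ such that the following holds. If $\vartheta$ is smooth and $\mu=\|\vartheta\|_{C^{k+3}(\M_n)}\le(2n)^{-C}$, then $\Theta$ is $\eta_0$-admissible and
\[
\Big\|F-\int_{\Gamma^n_Z}\Theta_0-\int_{\Gamma^n_Z}\vartheta\Big\|_{C^k(\Lambda)}\le(2n)^C\mu^2 .
\]
The first integral does not depend on $Z$.
\end{proposition}

\begin{proof}
Below, $C'$ denotes exponents depending only on $N$ and $k$. The restriction of $d\Theta_0$ to $\{\theta=\text{const}\}$ is nondegenerate, and its inverse is bounded in $C^{k+2}$ by a power of $2n$. In the variable $Y=e^{-in\theta}Z$ the characteristics therefore satisfy
\[
\frac{d}{d\theta}(\nu,Y)=(0,i(\nu-n)Y)+O(n^{C'}\mu)\quad\text{in }C^{k+2}.
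\]
The main term is bounded with all its derivatives, independently of $n$. Gronwall's lemma gives admissibility. It also shows that $\Gamma_Z$ is $O(n^{C'}\mu)$-close to $\Gamma^n_Z$ followed by a constant path. This estimate holds in $C^{k+1}$, jointly in $Z$ and in the parameter, on each of the two pieces. Hence $\int_{\Gamma_Z}\vartheta-\int_{\Gamma^n_Z}\vartheta=O(n^{C'}\mu^2)$ in $C^k$. The same bound holds with $\Theta_0$ in place of $\vartheta$, by Taylor's formula, because the first variation of $\int\Theta_0$ vanishes at $\Gamma^n_Z$. Finally $\int_{\Gamma^n_Z}\Theta_0=3\pi n^{2/3}$.
\end{proof}

\section{Main results}\label{s3}

We write $f=\nabla_uU$, and $E=\frac12|\dot u|^2-1/|u|$ for the Kepler energy. The following notion comes from \cite{BOZ}.

\begin{definition}
A \emph{generalized solution} of \eqref{eq} is a continuous function $u:\R\to\R^N$ whose zeros are isolated, which solves \eqref{eq} between them, and for which $u/|u|$ and $E$ have finite two-sided limits at each zero.
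\end{definition}

Thus $E$ is a continuous function of time. Where it is negative, $\nu=(-2E)^{3/2}$ is the mean motion of the osculating ellipse. We say that a generalized $2\pi$-periodic solution has \emph{order $n$} if
\[
E(t)<0\quad\text{and}\quad|\nu(t)-n|<\tfrac12\qquad\text{for all }t .
\]
For $U=0$ this means that the minimal period is $2\pi/n$. Solutions of different orders are different, and a solution of order $n$ satisfies $|u|\le2(n-\frac12)^{-2/3}$. We put
\[
\kappa_2=4,\qquad\kappa_N=3\quad\text{for }N\ge3 .
\]

\begin{theorem}\label{A}
Let $N\ge2$, and assume that $f=\nabla_uU$ is of class $C^1$ on $\T\times\{|u|\le R\}$ for some $R>0$.
\begin{itemize}
\item[(i)] There is $n_*$ such that \eqref{eq} has at least $\kappa_N$ generalized $2\pi$-periodic solutions of each order $n\ge n_*$.
\item[(ii)] There is $\varepsilon_*>0$, depending only on $N$, such that one can take $n_*=1$ whenever $R\ge5$ and $\|f\|_{C^1}\le\varepsilon_*$.
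\end{itemize}
\end{theorem}

In particular, in the setting of \cite{BOZ} the threshold for $\varepsilon$ can be chosen independently of the number of solutions. The next result shows that $\kappa_N$ cannot be increased, either in (i) or in (ii), for any order.

\begin{theorem}\label{B}
For every $N\ge2$ there are potentials $U\in C^\infty(\T\times\R^N)$, supported in $\{|u|\le6\}$ and arbitrarily small in the $C^\infty$ topology, with the following properties.
\begin{itemize}
\item[(i)] Equation \eqref{eq} has exactly $\kappa_N$ generalized $2\pi$-periodic solutions of each order $n\ge1$, and no other generalized $2\pi$-periodic solution.
\item[(ii)] Each of these solutions has a collision at $t=0$.
\end{itemize}
\end{theorem}

\section{Proof of the lower bound}\label{s4}

We normalize $U(t,0)=0$, so that $U=\int_0^1f(t,su)\cdot u\,ds$. Then $U$ is $C^1$, $\partial_tU(t,0)=0$ and $\nabla_u\partial_tU=\partial_tf$.

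\subsection{The regularized system}

Write $A=(A_0,\ba)$ and $B=(B_0,\bb)$ with $\ba,\bb\in\R^N$, and put $\varrho=1-B_0$, $\hat u=\varrho\,\ba+A_0\bb$. On $\M$ we define
\begin{equation}\label{coord}
t=\theta-I^3A_0,\qquad u=I^2\hat u,\qquad v=\frac{\bb}{I\varrho}.
\end{equation}
The orthonormality of $(A,B)$ gives
\[
|u|=I^2\varrho,\qquad u\cdot v=IA_0,\qquad E=\tfrac12|v|^2-\frac1{|u|}=-\frac1{2I^2}.
\]
So the coordinate $\nu$ is the mean motion. The map \eqref{coord} is a diffeomorphism from $\{\varrho\ne0\}$ onto $\{u\ne0,\ E<0\}$. Its inverse is determined by the last formulas and by
\[
\ba=\frac u{|u|}-(u\cdot v)v,\qquad\bb=\frac{|u|v}{I},\qquad B_0=|u||v|^2-1 .
\]
The set $\{\varrho=0\}$, where $\bb=0$ and $A_0=0$, represents the collisions. The functions $t$ and $u$ are smooth on all of $\M$.

Orthonormality also gives $u\cdot d(\bb/\varrho)=I^2A\cdot dB$. Hence $v\cdot du=d(IA_0)+I\alpha+A_0\,dI$, and
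\begin{equation}\label{cartan}
v\cdot du-E\,dt=\Theta_0+\tfrac12d(IA_0).
\end{equation}
Up to an exact form, the Poincar\'e--Cartan form of \eqref{eq} is therefore
\[
\Theta=\Theta_0+U(t,u)\,dt .
\]
Both $\Theta$ and $d\Theta=d\Theta_0+f\cdot du\wedge dt$ are $C^1$ across collisions.

Introduce a new time $s$ by $dt=I|u|\,ds$, and put $h=I^4f(t,u)$. Differentiating the inverse formulas along a solution, with $v=\dot u$, we find
\begin{equation}\label{reg}
\begin{aligned}
I'&=I\,\bb\cdot h,&\qquad\theta'&=I^3(1+\varrho\,\hat u\cdot h+2A_0\,\bb\cdot h),\\
A_0'&=B_0+\varrho\,\hat u\cdot h-A_0\,\bb\cdot h,&\ba'&=\bb-(\hat u\cdot h)\bb-\varrho A_0h,\\
B_0'&=-A_0+2\varrho\,\bb\cdot h,&\bb'&=-\ba+\varrho^2h-(\bb\cdot h)\bb .
\end{aligned}
\end{equation}
This is a $C^1$ vector field. It lies in the kernel of $d\Theta$ outside collisions, and so everywhere by continuity. Where $|h|\le1/10$ we have $\theta'\ge\frac25I^3$, and its orbits are the characteristics.

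\begin{lemma}\label{equiv}
Suppose that $h$ is defined and $|h|\le1/10$ on $\{\nu_1\le\nu\le\nu_2\}\subset\M$. Then \eqref{coord} gives a bijection between the closed characteristics in this set and the generalized $2\pi$-periodic solutions with $E<0$ and $\nu_1\le\nu(t)\le\nu_2$ for all $t$.
\end{lemma}

\begin{proof}
Let an orbit of \eqref{reg} have a collision at $s=0$. Then $|\ba(0)|=1$ and
\[
\bb=-s\,\ba(0)+o(s),\qquad A_0=s+o(s),\qquad\varrho=\frac{|\bb|^2}{1+B_0}=\frac{s^2}2+o(s^2).
\]
So the collision is isolated, and $u/|u|=\ba+A_0\bb/\varrho$ tends to $-\ba(0)$ from both sides. Since $t'=I^3\varrho$, the time $t$ is strictly increasing. The energy $-1/(2I^2)$ is continuous. A closed characteristic thus gives a generalized $2\pi$-periodic solution.

Conversely, a generalized solution lifts to an orbit of \eqref{reg} between any two consecutive collisions. As $t$ tends to a collision instant $t_0$ we have $\varrho\to0$, hence $A_0\to0$ and $\theta\to t_0$. As $\theta'$ is bounded below, the lift reaches a point of $\{\varrho=0\}$ in finite time $s$. By the first part, this point is determined by $t_0$ and the one-sided limits of $E$ and $u/|u|$. These limits agree on the two sides, so the lifts join into a single closed characteristic.
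\end{proof}

\subsection{The return map}

On $\M_n$ we have $\nu\ge n/3$, so that $|u|\le2(3/n)^{2/3}<5$ and $|t-\theta|\le3/n$. Write $\|f\|=\|f\|_{C^1}$ and
\[
\varpi_n=\sup_{|t-t'|\le3/n,\ |u|\le R}|D_uf(t,u)-D_uf(t',u)|,\qquad\eta_n=\|f\|\,n^{-1/3}+\varpi_n .
\]

\begin{lemma}\label{adm}
If $2(3/n)^{2/3}\le R$ and $\eta_n\le c$, then $|h|\le1/10$ on $\M_n$ and $\Theta$ is $C\eta_n$-admissible. Here $c$ and $C$ depend only on $N$.
\end{lemma}

\begin{proof}
In this proof $O(\cdot)$ refers to the $C^1$ norm in $(\nu,Z)$, uniformly in $\theta$. We have
\[
u=O(n^{-2/3}),\qquad t-\theta=O(n^{-1}),\qquad h=O(\|f\|n^{-4/3}).
\]
Then \eqref{reg} gives
\[
\frac{dZ}{d\theta}=i\nu Z+O(\eta_n),\qquad\frac{du}{d\theta}=O(n^{1/3}),\qquad\frac{d\nu}{d\theta}=-3\nu^{1/3}f(t,u)\cdot\frac{du}{d\theta}.
\]
The last expression is not small, and we replace $\nu$ by
\[
y=\nu-n+3n^{1/3}U(\theta,u).
\]
Note that $U$ is evaluated at $\theta$ rather than at $t$; this avoids second derivatives in time. We have $y=\nu-n+O(\eta_n)$, so $y$ can be used as a coordinate, and
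\[
\frac{dy}{d\theta}=3(n^{1/3}-\nu^{1/3})f(t,u)\cdot\frac{du}{d\theta}
+3n^{1/3}\big(f(\theta,u)-f(t,u)\big)\cdot\frac{du}{d\theta}+3n^{1/3}\partial_tU(\theta,u).
\]
The first and third terms are $O(\|f\|n^{-1/3})$. The second is $O(\eta_n)$, because
\[
f(\theta,u)-f(t,u)=O(\|f\|n^{-1}+\varpi_nn^{-2/3}).
\]
With $Y=e^{-in\theta}Z$ the system becomes
\[
\frac{dy}{d\theta}=O(\eta_n),\qquad\frac{dY}{d\theta}=iyY+O(\eta_n).
\]
Gronwall's lemma, applied to this system and its linearization on $[0,2\pi]$, gives condition (a). In the coordinates $(J,Z)$ of $\{\theta=0\}$ we have $|du|\le Cn^{-2/3}$ and $|dt|\le Cn^{-1}$. Hence $|f\cdot du\wedge dt|\le C\|f\|n^{-5/3}$, which gives (b).
\end{proof}

\subsection{The counting argument}

By uniform continuity $\eta_n\to0$ as $n\to\infty$. Also $\eta_n\le C\|f\|$ for every $n$. Lemma \ref{adm} thus applies to all large $n$ in case (i) of Theorem \ref{A}, and to all $n\ge1$ in case (ii). By Proposition \ref{red} and Lemma \ref{equiv}, the solutions of order $n$ are in bijection with the critical points of a $C^1$ function on $\Lambda$.

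By the Lusternik--Schnirelmann theorem, a $C^1$ function on a closed manifold has more critical points than the cup length of the manifold (see \cite{CLOT,St}). For $N=2$ we have $\Lambda=SO(3)=\R P^3$, whose cup length modulo $2$ is $3$. For $N\ge3$, the Gysin sequence of $\Lambda\to S^N$ gives $H^{N-1}(\Lambda;\mathbb Z_2)\ne0$. By Poincar\'e duality the cup length is then at least $2$. Theorem \ref{A} follows. \qed

\section{Proof of optimality}\label{s5}

Most of this section is devoted to the following realization theorem.

\begin{theorem}\label{real}
Let $F_0$ be a real analytic function on $\Lambda$ with exactly $q<\infty$ critical points. There are smooth potentials $U$, supported in $\{|u|\le6\}$ and arbitrarily small in $C^\infty$, for which \eqref{eq} has exactly $q$ generalized $2\pi$-periodic solutions of each order $n\ge1$, all with a collision at $t=0$.
\end{theorem}

\subsection{Functions with few critical points}

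Smooth functions with few, possibly degenerate, critical points were studied in general by Takens \cite{Ta}. We need an analytic one, and we write it down with the help of the Cayley transform (compare \cite{MPT}).

\begin{lemma}\label{few}
There is a real analytic function on $\Lambda$ with exactly $\kappa_N$ critical points.
\end{lemma}

\begin{proof}
For $N=2$ take $\sum_{j=1}^4jx_j^2$ on $S^3/\{\pm1\}$. For $N\ge3$, split the matrix with columns $A,B$ into an upper $2\times2$ block $\mathsf P$ and a lower $(N-1)\times2$ block $\mathsf Q$. Thus $\mathsf P^T\mathsf P+\mathsf Q^T\mathsf Q=1$. Fix an $(N-1)\times2$ matrix $\mathsf E$ with orthonormal columns and put
\[
F_0=\tr\big(\mathsf E^T\mathsf Q\,\operatorname{adj}(1+\mathsf P)\big),
\]
where $\operatorname{adj}$ is the adjugate matrix.

On the open set $\det(1+\mathsf P)\ne0$, let $\mathsf X=\mathsf Q(1+\mathsf P)^{-1}$. The symmetric part of $2(1+\mathsf P)^{-1}$ is $1+\mathsf X^T\mathsf X$. Let $\pm a$ be the off-diagonal entries of its skew part. Then $(a,\mathsf X)$ are global coordinates on this set, ranging over $\R\times\R^{(N-1)\times2}$, and
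\[
F_0=\frac{4\tau}{\det(1+\mathsf X^T\mathsf X)+a^2},\qquad\tau=\tr(\mathsf E^T\mathsf X).
\]
The critical points are given by $\tau\ne0$, $a=0$ and $\mathsf E=2\tau\,\mathsf X(1+\mathsf X^T\mathsf X)^{-1}$. So $\mathsf X=\mathsf E\mathsf S$ with $\mathsf S$ symmetric, $\tau=\tr\mathsf S$ and $1+\mathsf S^2=2\tau\mathsf S$. The eigenvalues of $\mathsf S$ satisfy $s_1^2+2s_1s_2=s_2^2+2s_1s_2=1$ and $s_1+s_2\ne0$. Hence $\mathsf S=\pm1/\sqrt3$, which gives two critical points.

Now let $\det(1+\mathsf P)=0$. Replacing $(\mathsf P,\mathsf Q,\mathsf E)$ by $(O^T\mathsf PO,\mathsf QO,\mathsf EO)$ with $O\in O(2)$, we may assume that $A=(-1,0,0)$ and $B=(0,b,x)$, where $x\in\R^{N-1}$ and $b^2+|x|^2=1$. Keep $B$ fixed and vary $A$ in a direction $(0,\beta,\gamma)$ with $\beta b+\gamma\cdot x=0$. The derivative of $F_0$ is the scalar product of the first column of $\mathsf E$ with $(1+b)\gamma-\beta x$. If $b\ne-1$, the map $(\beta,\gamma)\mapsto(1+b)\gamma-\beta x$ is injective on this $(N-1)$-dimensional space of directions. It is therefore onto $\R^{N-1}$, and $dF_0\ne0$. The only point left is $\mathsf P=-1$, $\mathsf Q=0$, which is critical.
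\end{proof}

We say that a function on $\Lambda$ is \emph{balanced} if its mean on every circle is zero.

\begin{lemma}\label{bal}
Let $F_0$ be as in Theorem \ref{real} and let $Z_1,\dots,Z_q$ lie on different circles. There are a diffeomorphism $\psi$ of $\Lambda$ and a constant $c_0$ such that $F_0\circ\psi-c_0$ is balanced and has critical points $Z_1,\dots,Z_q$.
\end{lemma}

\begin{proof}
Take a maximal $\delta$-separated set in the space of circles $\Lambda/S^1$. On each of these circles we choose, successively, a positive and a negative center, at distance greater than $2\delta$ from the $Z_j$ and from all earlier centers. This is possible for small $\delta$. Indeed, the number of points to be avoided within distance $2\delta$ of the circle is bounded independently of $\delta$, and each excludes an arc of length $O(\delta)$. The closed $\delta$-balls around the centers are disjoint and miss the $Z_j$. Every circle meets a positive ball and a negative ball.

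Fix $c_0$ with $\min F_0<c_0<\max F_0$. A diffeomorphism can shrink the balls towards their centers, and diffeomorphisms act transitively on tuples of distinct points. So some diffeomorphism $\psi_1$ sends the $Z_j$ to the critical points of $F_0$, the positive balls into $\{F_0>c_0\}$ and the negative balls into $\{F_0<c_0\}$. Then $F_1=F_0\circ\psi_1-c_0$ takes both signs on every circle.

On each circle there is a unique $\mu\in\R$ for which $F_1e^{\mu F_1}$ has zero mean. By the implicit function theorem, $\mu$ depends smoothly on the circle. Let $w$ be $e^{\mu F_1}$ divided by its mean on the circle. Choose a smooth function $\tau$ with derivative $w-1$ along the Reeb flow. Adding a function on $\Lambda/S^1$, we arrange that $\tau(Z_j)=0$. Then $\psi_2(Z)=e^{i\tau(Z)}Z$ is a diffeomorphism fixing the $Z_j$, and $F_1\circ\psi_2^{-1}$ is balanced.
\end{proof}

\subsection{Perturbations depending on the velocity}

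Let $\Omega=\{(t,u,v):0<|u|\le6,\ E\le0\}$, with $t\in\T$. A smooth function $G$ on $\Omega$ which vanishes near $u=0$ can be regarded as a smooth function on each $\M_m$. We define
\[
\K_mG(Z)=\int_{\Gamma^m_Z}G\,dt,\qquad\D=\partial_t+v\cdot\nabla_u-\frac u{|u|^3}\cdot\nabla_v .
\]
Since $\D$ is the derivative along Kepler motions, $\K_m\D G=0$.

Let $\mathcal G$ be the space of real finite sums $g=\sum_{j\ne0}e^{ijt}\hat g_j(u,v)$, where the $\hat g_j$ are polynomials in $v$ whose coefficients are smooth and compactly supported in $\R^N\setminus\{0\}$. We put
\[
g^{[n]}(t,u,v)=g(nt,n^{2/3}u,n^{-1/3}v).
\]
The next lemma shows that such perturbations can act on the different orders almost independently.

\begin{lemma}\label{approx}
Let $F$ be smooth and balanced, $k\ge1$ and $\delta>0$. There is $g\in\mathcal G$ such that, for all large $p$ and all $m\ge1$, we have $\K_mg^{[n]}=0$ for $n<m$ and
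\[
\|\K_mg^{[m]}-F\|_{C^k}+\sum_{n>m}(m/n)^p\,\|\K_mg^{[n]}\|_{C^k}\le\delta .
\]
\end{lemma}

\begin{proof}
Let $\rho(u,v)\ge0$ be smooth, compactly supported in $\{u\ne0,E<0\}$, and positive on $\{E=-\frac12,\ |u|\ge1\}$. Then $\K_1\rho$ is positive and constant on circles. Using \eqref{coord}, define
\[
g^0(t,u,v)=\rho(u,v)\,\frac{F}{\K_1\rho}(e^{-i\theta}Z).
\]
We have $\K_1g^0=F$, and $g^0$ has zero mean in $t$ because $F$ is balanced. We approximate $g^0$ in $C^k(\Omega)$ by trigonometric polynomials in $t$ and polynomials in $v$, keeping the support in $u$ inside a fixed compact subset of $\R^N\setminus\{0\}$. This gives $g\in\mathcal G$, with frequencies $0<|j|\le D$, such that $\|\K_1g-F\|_{C^k}\le\delta/2$.

Next we multiply $g$ by a polynomial in $E$ which equals $1$ at $E=-\frac12$ and vanishes at $E=-\frac12(j/l)^{2/3}$ for all integers $1\le l<j\le D$. This does not change $\K_1g$.

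If $(u_1(t),v_1(t))$ is the motion along $\Gamma^1_Z$, then the motion along $\Gamma^m_Z$ is $(m^{-2/3}u_1(mt),m^{1/3}v_1(mt))$. In particular $\K_mg^{[m]}=\K_1g$. The contribution of $\hat g_j$ to $\K_mg^{[n]}$ vanishes unless $jn=lm$ for an integer $l$. In that case it equals
\[
\int_0^{2\pi}e^{ilt}\,\hat g_j\big(x^{2/3}u_1(t),x^{-1/3}v_1(t)\big)\,dt,\qquad x=\frac nm=\frac lj .
\]
The argument of $\hat g_j$ has energy $-\frac12x^{-2/3}$, so the integral vanishes if $x<1$. If $x>1$, the integrand is supported where $|u_1|\ge cx^{-2/3}$, and the integral has $C^k$ norm at most $Cx^C$. The sum in the statement is thus at most $C\sum_{j=1}^D\sum_{l>j}(l/j)^{C-p}$, which tends to $0$ as $p\to\infty$.
\end{proof}

From now on $n_0$ is a large integer and $\lambda_n=n+n_0$. A family of functions $a$ on $\Omega$, indexed by $n$, is called \emph{tame} if there are $c,\sigma,\beta$ and $C_l$ such that
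\begin{equation}\label{tame}
a=0\ \text{ for }|u|\le cn^{-2/3},\qquad\|a\|_{C^l(\Omega)}\le C_l\lambda_n^{\sigma+\beta l}\ \text{ for all }l .
\end{equation}
All constants are to be independent of $n$, $n_0$ and any other parameters. On the support of a tame function, $|v|\le Cn^{1/3}$. Tameness is preserved by sums, products, derivatives, and multiplication by $v$ or $1/|u|$.

A wave produces an effective term $-\chi^2/(1-\bk\cdot v)^2$, which has a fixed sign. The following lemma shows that this is no restriction, because total derivatives do not contribute to $\K_m$.

\begin{lemma}\label{dec}
Let $\mathcal B$ be a compact subset of a finite-dimensional subspace of $\mathcal G$, and let $k,\ell\ge1$. For large $n_0$, all $n\ge1$ and all $g\in\mathcal B$ we can write, on $\Omega$,
\[
g^{[n]}=V_n(t,u)-\sum_{j=1}^M\frac{\chi_{n,j}(t,u)^2}{(1-\bk_{n,j}\cdot v)^2}+\D Q_n+R_n .
\]
Here $V_n,\chi_{n,j},Q_n,R_n$ are tame, depend continuously on $g$, and $\|R_n\|_{C^k}\le C\lambda_n^{-\ell}$. The vectors $\bk_{n,j}$ are independent of $g$ and have length $\lambda_n^{-\sigma_j}$ with $\sigma_j\ge2$. The numbers $M$ and $\sigma_j$ are independent of $n$ and $n_0$.
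\end{lemma}

\begin{proof}
The powers $(e\cdot v)^d$, with $e$ in a nonempty open subset of the unit sphere, span the homogeneous polynomials of degree $d$. By a partition of unity in $u$, the function $g^{[n]}$ is therefore a sum of a fixed number of terms
\[
a(t,u)\,w^d,\qquad w=e\cdot v,
\]
with $a$ tame and supported in a half-space $e\cdot u\ge cn^{-2/3}$. We decompose such terms by induction on $d$. If $d=0$ the term is included in $V_n$.

Let $d\ge1$. Choose a smooth function $\psi_0$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Put $\psi(x)=\psi_0(n^{2/3}x/c)$ and $\phi(x)=\int_0^x\psi^2$; both will be evaluated at $x=e\cdot u$. Let $H=C\lambda_n^\sigma$ be a uniform bound for $1+|a|$. As $\psi^2a=a$, we have
\begin{equation}\label{split}
aw^d=\D(H\phi\,w^{d-1})+(d-1)H\phi\,\frac{e\cdot u}{|u|^3}\,w^{d-2}-\psi^2(H-a)w^d .
\end{equation}
Let $\kappa=\lambda_n^{-\sigma'}$, with $\sigma'\ge2$ to be chosen, and put
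\[
\chi=\psi\,\sqrt{\frac{H-a}{(d+1)\kappa^d}} .
\]
This function is tame since $H-a\ge1$. On its support $|\kappa w|\le\frac12$, and Taylor's formula gives
\begin{equation}\label{taylor}
\frac{\chi^2}{(1-\kappa w)^2}=\sum_{j<d}(j+1)\kappa^j\chi^2w^j+\psi^2(H-a)w^d+\kappa\,\psi^2(H-a)w^{d+1}\rho_d(\kappa w),
\end{equation}
with $\rho_d$ smooth on $[-\frac12,\frac12]$. The last term is $\kappa$ times a function with tame bounds independent of $\sigma'$. For $\sigma'$ large it is $O(\lambda_n^{-\ell})$ in $C^k$.

We substitute \eqref{taylor} in \eqref{split} and take $\bk=\kappa e$. What remains are terms of degree less than $d$ in $w$, with tame coefficients supported in $e\cdot u\ge\frac c2n^{-2/3}$. The induction hypothesis applies to them. All the operations are continuous in $g$.
\end{proof}

\subsection{The oscillating potential}

We now imitate a sum of perturbations $\epsilon_ng_n^{[n]}$ by a true potential.

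\begin{proposition}\label{mimic}
Let $\mathcal B$ be as in Lemma \ref{dec} and let $k,p\ge1$ be integers. There is a positive decreasing function $\epsilon(\lambda)$ such that the following holds for large $n_0$, with $\epsilon_n=n^{-p}\epsilon(\lambda_n)$. To each sequence $(g_n)$ in $\mathcal B$ one can associate a potential $U$ and smooth functions $F_m$ on $\Lambda$, $m\ge1$, such that:
\begin{itemize}
\item[(i)] $U$ is smooth, is supported in $\{|u|\le6\}$, and tends to $0$ in $C^\infty$ as $n_0\to\infty$, uniformly in $(g_n)$;
\item[(ii)] the solutions of order $m$ are in bijection with the critical points of $F_m$, and a critical point with $B_0=1$ corresponds to a solution with a collision at $t=0$;
\item[(iii)] with $C$ independent of $m$, $n_0$ and $(g_n)$,
\[
\Big\|F_m-\sum_{n\le\lambda_m^3}\epsilon_n\K_mg_n^{[n]}\Big\|_{C^k}\le C\,\frac{\epsilon_m}{\lambda_m};
\]
\item[(iv)] each $F_m\in C^k(\Lambda)$ depends continuously on $(g_n)$ for the product topology.
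\end{itemize}
\end{proposition}

\begin{proof}
We use three large integers $\ell$, $L$, $r$, chosen in this order. The function $\epsilon$ is chosen after them, and $n_0$ last.

\medskip\noindent\emph{Step 1: the waves.} Apply Lemma \ref{dec} to each $g_n^{[n]}$, and put
\[
\omega_{n,j}=(M\lambda_n+j)^L,\qquad\Psi_{n,j}=\omega_{n,j}(t-\bk_{n,j}\cdot u),\qquad
W_n=\sum_{j=1}^M\frac{2\chi_{n,j}}{|\bk_{n,j}|}\cos\Psi_{n,j}.
\]
The frequencies $\omega_{n,j}$ are distinct integers. The potential will be
\begin{equation}\label{U}
U=\zeta(u)\sum_{n\ge1}\big(\epsilon_n^{1/2}W_n+\epsilon_nV_n\big),
\end{equation}
where $\zeta$ is a cutoff equal to $1$ for $|u|\le5$ and supported in $|u|<6$.

Fix $m$ and write $\lambda=\lambda_m$. We work on $\M_m^+=\{|\nu-m|\le7/10\}$, where $|u|\le\min(5,Cm^{-2/3})$. The functions with index $n<cm$ vanish there. We call $n$ \emph{active} if $cm\le n\le\lambda^3$. In that case $c\lambda\le\lambda_n\le2\lambda^3$, and the functions with index $n$ vanish for $|u|\le c\lambda^{-2}$. Passing from their $C^l$ norms on $\Omega$ to those on $\M_m^+$ costs only a power of $\lambda$ which depends on $l$. The same is true for vector fields.

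\medskip\noindent\emph{Step 2: integration by parts.} Let $\Phi$ be one of the phases $\Psi$, $\Psi+\Psi'$, or $\Psi-\Psi'$ with $\Psi\ne\Psi'$, formed with active indices. Write $\Phi=\omega\varphi$, where $\omega$ is the largest frequency involved. Then $\varphi$ is linear in $(t,u)$ with bounded coefficients, and
\begin{equation}\label{nonres}
|\D\varphi|\ge c\lambda^{-3}
\end{equation}
on the intersection of the supports of the amplitudes concerned. To see this, let $n$ be the smaller index. On that intersection $|\bk\cdot v|$ and $|\bk'\cdot v|$ are at most $C\lambda_n^{-5/3}$. On the other hand, the ratio of the smaller frequency to the larger one is at most $1-1/(3M\lambda_n)$.

Denote by $\mathcal S^\sigma$ the class of functions with $\|a\|_{C^l}\le C_l\lambda^{\sigma+\beta l}$ for all $l$. We fix $\beta$ so that the amplitudes $\chi/|\bk|$, the functions $1/\D\varphi$ and the coefficients of $\D$ all lie in $\mathcal S^\beta$ on the relevant supports. By \eqref{tame} and \eqref{nonres}, $\beta$ can be taken independent of $L$. We require $L\ge6\beta$.

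Given $a\in\mathcal S^\sigma$, supported where \eqref{nonres} was proved, put $a_0=a$, $b_j=a_j/(i\D\varphi)$ and $a_{j+1}=-\D b_j$. Then $a_j\in\mathcal S^{\sigma+3\beta j}$ and, for every $s\ge1$,
\begin{equation}\label{ibp}
ae^{i\Phi}=\D\Big(\sum_{j<s}\omega^{-j-1}b_je^{i\Phi}\Big)+\omega^{-s}a_se^{i\Phi},\qquad\omega^{-s}a_s\in\mathcal S^{\sigma-sL/2}.
\end{equation}
Here we used $\omega\ge(c\lambda)^L$. Also $\omega\le C\lambda^{3L}$, and $s$ is arbitrary. Since $\K_m\D=0$, we obtain
\begin{equation}\label{osc}
\|\K_m(ae^{i\Phi})\|_{C^k}=O(\lambda^{-s})\quad\text{for every }s .
\end{equation}
In particular there are constants $C^*_s$, independent of $m$, $n_0$ and $(g_n)$, such that
\[
\sum_{n\text{ active}}\|\K_mW_n\|_{C^k}\le C^*_s\lambda^{-s}.
\]

\medskip\noindent\emph{Step 3: the sizes.} Choose numbers $\mu_K\ge\max(2,C^*_{K+p+3})$ with $\mu_{K+1}\ge\mu_K^2$, and define
\[
\epsilon(\lambda)=\lambda^{-K}\qquad\text{for }\mu_K\le\lambda<\mu_{K+1}.
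\]
This function decreases faster than any power. The $C^l$ norms of $W_n$ and $V_n$ grow at most like powers of $\lambda_n$. So \eqref{U} converges in $C^\infty$, uniformly in $(g_n)$, and (i) holds. Moreover $U$ depends continuously on $(g_n)$.

Write $\epsilon=\epsilon(\lambda)=\lambda^{-K}$. For large $\lambda$ we have $c\lambda\ge\sqrt\lambda\ge\mu_{K-1}$ and $K=O(\log\log\lambda)$. Therefore $\epsilon(c\lambda)\le(c\lambda)^{1-K}\le\lambda^2\epsilon$, and
\begin{equation}\label{sizes}
\epsilon_n\le\lambda^2\epsilon\quad\text{for active }n,\qquad
\sum_{n>\lambda^3}\lambda_n^C\epsilon_n^{1/2}\le\sum_{x>\lambda^3}x^{C-K/2}\le\lambda^{3C+3}\epsilon^{3/2}.
\end{equation}
We call a function on $\Lambda$ \emph{negligible} if its $C^k$ norm is $O(\epsilon\lambda^{-p-1})$, and hence $O(\epsilon_m/\lambda)$. Put $W=\sum\epsilon_n^{1/2}W_n$ and $V=\sum\epsilon_nV_n$, with sums over the active indices. By the choice of $\mu_K$,
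\begin{equation}\label{KW}
\|\K_mW\|_{C^k}\le\lambda\,\epsilon^{1/2}\,C^*_{K+p+3}\lambda^{-K-p-3}\le\epsilon\lambda^{-p-1},
\end{equation}
so $\K_mW$ is negligible.

\medskip\noindent\emph{Step 4: a canonical change of variables.} In this step the exponents $C$ may depend on $L$ but not on $r$. Apply \eqref{ibp} with $s=r$ to each wave in $W$, and take real parts. We get
\[
W=\D S+W',\qquad S=O(\epsilon^{1/2}\lambda^C),\qquad W'=O(\epsilon^{1/2}\lambda^{C-rL/2})
\]
in $C^{k+10}$. By \eqref{sizes}, $U=W+V+O(\epsilon^{3/2}\lambda^C)$ in $C^{k+10}(\M_m^+)$.

Consider the vector field $\xi=-\nabla_vS\cdot\nabla_u+\nabla_uS\cdot\nabla_v$. It preserves $t$ and vanishes near collisions. For large $n_0$ its time-one map $\phi$ is close to the identity, and sends $\M_m$ into $\M^+_m$. By \eqref{cartan}, $\iota_\xi d\Theta_0=dS-\D S\,dt$. Modulo exact forms, the Lie derivatives of $\Theta_0$ along $\xi$ are therefore
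\[
\mathcal L_\xi\Theta_0=-\D S\,dt,\qquad\mathcal L_\xi^2\Theta_0=-\xi(\D S)\,dt .
\]
Taylor's formula along the flow of $\xi$ shows that, modulo an exact form, $\phi^*\Theta=\Theta_0+\vartheta$ with
\[
\vartheta=\big(W'+\tfrac12\xi W'+V+\tfrac12\xi W\big)dt+O(\epsilon^{3/2}\lambda^C)\qquad\text{in }C^{k+3}(\M_m).
\]
In particular $\vartheta=O(\epsilon^{1/2}\lambda^{C-rL/2}+\epsilon\lambda^C)$, and Proposition \ref{first} applies for large $n_0$. Let $F_m$ be the reduced function of $\phi^*\Theta$, minus the constant $\int_{\Gamma^m_Z}\Theta_0$.

The map $\phi$ identifies the characteristics of $\phi^*\Theta$ with those of $\Theta$, and changes $\nu$ by less than $1/10$. So Proposition \ref{red} and Lemma \ref{equiv} give the bijection in (ii). If a critical point $Z$ has $B_0=1$, the corresponding point $(0,\nu,Z)$ is fixed by $\phi$, and by \eqref{coord} it has $t=0$ and $u=0$. This proves (ii). Property (iv) holds because $U$ and $S$ depend continuously on $(g_n)$.

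\medskip\noindent\emph{Step 5: the reduced function.} For $r$ large, $\K_m(\xi W')$ and the quadratic remainder in Proposition \ref{first} are negligible. So are the terms $O(\epsilon^{3/2}\lambda^C)$, and so is $\K_mW'=\K_mW$, by \eqref{KW}. Up to negligible terms, then,
\begin{equation}\label{Fm}
F_m=\K_m\big(V-\tfrac12\nabla_vS\cdot\nabla_uW\big).
\end{equation}
We expand the product as a sum over pairs of waves; there are $O(\lambda^6)$ pairs. All terms with a nontrivial phase are negligible by \eqref{osc} and \eqref{sizes}. The other terms come from a wave paired with itself.

Omitting the factor $\epsilon_n^{1/2}$, a wave is $\operatorname{Re}(ae^{i\Psi})$ with $a=2\chi/|\bk|$. Its contributions to $S$ and to $\nabla_uW$ are
\[
\operatorname{Re}\Big[\Big(\frac{a}{i\omega(1-\bk\cdot v)}+\frac{\tilde b}{\omega^2}\Big)e^{i\Psi}\Big]
\qquad\text{and}\qquad
\operatorname{Re}\big[(-i\omega a\bk+\nabla_ua)e^{i\Psi}\big],
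\]
with $\tilde b\in\mathcal S^{5\beta}$. Its non-oscillating contribution to $-\frac12\nabla_vS\cdot\nabla_uW$ is thus $\epsilon_n$ times
\[
-\frac{a^2|\bk|^2}{4(1-\bk\cdot v)^2}=-\frac{\chi^2}{(1-\bk\cdot v)^2},
\]
with an error in $\epsilon_n\omega^{-1}\mathcal S^{8\beta}$. The total effect of these errors on $F_m$ is $O(\epsilon\lambda^{C-L})$, where $C$ is independent of $L$ and $r$. It is negligible for $L$ large.

By Lemma \ref{dec}, \eqref{Fm} now reads $F_m=\sum\epsilon_n\K_m(g_n^{[n]}-R_n)$ up to negligible terms, with the sum over the active indices. The $R_n$ contribute $O(\epsilon\lambda^{C-\ell})$, with $C$ depending only on $k$. This is negligible for $\ell$ large. The indices $n<cm$ contribute nothing to the sum in (iii), and the proof is complete.
\end{proof}

\subsection{The fixed point argument}

We can now prove Theorem \ref{real}. Closeness of the reduced functions to $F_0$ would not suffice, since a degenerate critical point can split. We therefore adjust finitely many derivatives exactly, for every order.

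Choose distinct points $Z_1,\dots,Z_q$ in the sphere $\{B_0=1\}\subset\Lambda$. They lie on different circles. Let $F=F_0\circ\psi-c_0$ be given by Lemma \ref{bal}. The \L ojasiewicz inequality \cite{Lo} says that an analytic function on a compact analytic manifold is bounded below, in absolute value, by a constant times a power of the distance to its zero set. Applied to $|dF_0|^2$, it gives an integer $k\ge2$ such that
\begin{equation}\label{loj}
|dF(Z)|\ge c\,\operatorname{dist}(Z,\{Z_1,\dots,Z_q\})^{k-1}.
\end{equation}
Let $\mathcal J:C^k(\Lambda)\to\R^D$ list the derivatives of orders $1,\dots,k-1$ at the points $Z_j$, in fixed charts. If $\mathcal JH=0$, then $|dH|\le C\|H\|_{C^k}\operatorname{dist}(\cdot,\{Z_j\})^{k-1}$. By \eqref{loj}, there is $\delta_0>0$ such that
\begin{equation}\label{stable}
\mathcal JH=0,\quad\|H\|_{C^k}\le\delta_0\quad\Longrightarrow\quad F+H\text{ has exactly the critical points }Z_1,\dots,Z_q .
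\end{equation}

There are smooth balanced functions $H_1,\dots,H_D$ such that the $\mathcal JH_j$ form the standard basis of $\R^D$. Indeed, one can realize the jets by functions $H$ supported in $\{B_0>0\}$, and replace $H(Z)$ by $H(Z)-H(-Z)$.

Let $\delta>0$ be small. Apply Lemma \ref{approx} to $F,H_1,\dots,H_D$, obtaining $g,h_1,\dots,h_D\in\mathcal G$ and a common integer $p$. For a sequence $z=(z_n)_{n\ge1}$ in the cube $[-1,1]^D$, apply Proposition \ref{mimic} to
\[
g_n=g+\sum_jz_{n,j}h_j .
\]
We have $\epsilon_n/\epsilon_m\le(m/n)^p$ for $n>m$. Hence, for large $n_0$,
\[
\epsilon_m^{-1}F_m=F+\sum_jz_{m,j}H_j+\mathcal R_m(z),\qquad\|\mathcal R_m(z)\|_{C^k}\le(D+2)\delta ,
\]
and each $\mathcal R_m$ is continuous for the product topology.

If $\delta$ is small, $z\mapsto(-\mathcal J\mathcal R_m(z))_{m\ge1}$ is a continuous map of the compact convex set $([-1,1]^D)^{\mathbb N}$ into itself. It has a fixed point by the Schauder--Tychonoff theorem. At this point $|z_m|\le C\delta$. The function $H=\epsilon_m^{-1}F_m-F$ then satisfies $\mathcal JH=0$ and $\|H\|_{C^k}\le C\delta$, with $C$ independent of $\delta$ and $m$. Taking $C\delta\le\delta_0$, we see from \eqref{stable} that every $F_m$ has exactly the critical points $Z_1,\dots,Z_q$. Theorem \ref{real} follows from parts (i) and (ii) of Proposition \ref{mimic}. \qed

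\subsection{Absence of other solutions}

By Theorem \ref{real} and Lemma \ref{few}, the proof of Theorem \ref{B} is completed by the following lemma.

\begin{lemma}
If $U$ is smooth and supported in $\{|u|\le6\}$, and $\delta=\|U\|_{C^2}$ is small enough, then every generalized $2\pi$-periodic solution has some order $n\ge1$.
\end{lemma}

\begin{proof}
The function $E-U$ is continuous and has derivative $-\partial_tU$ between collisions. So the oscillation of $E$ is $O(\delta)$. The function $u\cdot\dot u$ tends to $0$ at collisions and has derivative $2E+1/|u|+u\cdot f$. Integrating over a period, we find
\begin{equation}\label{vir}
4\pi E(t)=-\int_0^{2\pi}\frac{d\tau}{|u(\tau)|}+O(\delta)\qquad\text{for all }t .
\end{equation}
In particular $E\le1$, and $|\dot u|\le2$ where $|u|\ge1$. The solution meets the ball $|u|\le6$, because $2\pi$-periodic Kepler motions satisfy $|u|\le2$. Hence $|u|\le6+4\pi$, and \eqref{vir} gives $\nu\ge c>0$ for small $\delta$. By Lemma \ref{equiv} the solution lifts to a closed characteristic.

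Let $\nu_0$ be the value of $\nu$ at $\theta=0$. If $\nu_0\ge\frac12$, choose $n\ge1$ with $|\nu_0-n|\le\frac12$. The solution has order $n$ by Lemma \ref{adm} and Proposition \ref{red}. If $c\le\nu_0<\frac12$, continuous dependence for \eqref{reg} gives $e^{2\pi i\nu_0}=1+O(\delta)$, which is impossible for small $\delta$.
\end{proof}

\section{Miscellaneous remarks}\label{s6}

\subsection{Growth of the number of solutions}

By Theorem \ref{A}, the number of generalized $2\pi$-periodic solutions with $E\ge-h$ at all times is at least
\[
\kappa_N(2h)^{3/2}-O(1)\qquad\text{as }h\to\infty .
\]
For the potentials of Theorem \ref{B} this number equals $\kappa_N(2h)^{3/2}+O(1)$. Both the exponent and the constant are therefore optimal.

The lower bound applies to the circular and elliptic restricted three-body problems with arbitrary masses. In coordinates centered at a primary, these have the form \eqref{eq} with $U$ smooth near the origin \cite{OZ,Zh}.

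\subsection{Families with a small parameter}

The bound is also optimal for potentials $\varepsilon U(t,u,\varepsilon)$ with $U$ smooth in all its variables, as in \cite{BOZ}. Take $U_j$ from Theorem \ref{B} with $\|U_j\|_{C^j}\le2^{-j^2}$, and a smooth function $b$ supported in $(\frac34,\frac54)$ with $b(1)=1$. Then $U=\varepsilon^{-1}\sum_jb(2^j\varepsilon)U_j$ is smooth up to $\varepsilon=0$. The conclusions of Theorem \ref{B} hold for $\varepsilon U$ at every $\varepsilon=2^{-j}$.

\subsection{Degeneracy and analytic potentials}

Suppose that $U$ is smooth, that $n\ge n_*$, and that $1$ is not an eigenvalue of $DP$ at any fixed point of $P$. Differentiating \eqref{dF} at a critical point shows that $F$ is a Morse function. As $\Lambda$ has odd dimension, $F$ has an even number of critical points. So there are at least four solutions of order $n$ in every dimension, and the value three requires a degenerate solution.

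The potentials of Theorem \ref{B} vanish to infinite order at the origin. We have not determined the optimal number within the class of analytic potentials, or within the class $U=p(t)\cdot u$. Theorem \ref{A} applies to both, but the true minimum there may be larger.

\end{document}
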